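\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{exa}[prop]{Example}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
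\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\modu}{\text{-}\mathrm{mod}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ext}{Ext}

\title[Radon transforms, global sections and $b$-functions]{Radon transforms on partial flag varieties, \\ global sections and $b$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all twists, regular or singular, for which an intertwining functor between partial flag varieties commutes with derived global sections. The criterion is the vanishing of one explicit nonnegative integer. This sharpens a theorem of Yahiro. We deduce that the global section functor on $G/P$ is exact if and only if a certain generalized Verma module is irreducible. We also compute the $b$-functions of the semi-invariants of every parabolic subgroup, and prove Gyoja's conjecture for scalar generalized Verma modules.
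\end{abstract}

\maketitle

\section{Introduction}

Radon transforms, also called intertwining functors, carry twisted D-modules from one partial flag variety to another. Yahiro \cite{Yah} proved that they are derived equivalences. For regular twists he also gave a sufficient condition for them to commute with derived global sections. Here we give a necessary and sufficient condition for arbitrary twists (Theorem \ref{main1}). It is the vanishing of an integer computed from Weyl's dimension formula. The same integers decide when the global section functor is exact (Theorem \ref{main2}), and their differences are the multiplicities of the factors of the $b$-functions of semi-invariants (Theorem \ref{main3}).

We begin with the setting and the earlier work.

Let $G$ be a connected reductive group over $\bC$ with simple roots $\Pi$ and Weyl group $W$. A subset $I\subset\Pi$ determines a parabolic subgroup $P_I$. A character $\lambda\in\fa_I^*$ of its Lie algebra determines a sheaf of twisted differential operators (TDO) $\cD^\lambda_{G/P_I}$. Our conventions are those of \cite{Yah} and are recalled in \S\ref{prelim}. If $w\in W$ and $wJ=I$, the orbit $\bO_w\subset G/P_J\times G/P_I$ defines an intertwining functor and a morphism of functors
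\[
R^w_+:D^b(\cD^\lambda_{G/P_I}\modu)\to D^b(\cD^{w^{-1}*\lambda}_{G/P_J}\modu),\qquad I^w_+:\bR\Gamma\to\bR\Gamma\circ R^w_+ ,
\]
where $w*\lambda=w(\lambda-\rho)+\rho$.

For the full flag variety these functors come from Beilinson and Bernstein \cite{BB83}, and their compatibility with $\bR\Gamma$ is treated by Mili\v ci\'c \cite{Mil}. Marastoni \cite{Mar13} considered the open orbit in the product of opposite partial flag varieties. He showed that computing the transform of a D-module induced from a homogeneous vector bundle amounts to deciding the irreducibility of a generalized Verma module. This covers integral twists for that orbit. Yahiro \cite[Theorem 2]{Yah} treated all $w$ with $wJ=I$, assuming that $\lambda$ is regular and that certain generalized Verma modules of Levi subalgebras are irreducible. More recently Dhillon and Lysenko \cite[Theorem B.1.6]{DL} proved that the untwisted intertwining functors are equivalences for all categorical representations of $G$ exactly when the two parabolic subgroups are associated.

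The functor $\Gamma$ is exact for antidominant twists \cite{BB81}. Losev \cite{Los} proved an exactness theorem for a class of quantized symplectic resolutions containing $T^*(G/P_I)$, for parameters off the singular hyperplanes. On a partial flag variety, $\Gamma$ can also be exact at singular twists which are not antidominant.

Kashiwara \cite{Kas85} computed the $b$-functions of the semi-invariants of a Borel subgroup. Gyoja \cite{Gyo} conjectured that such $b$-functions detect the irreducibility of generalized Verma modules. The case of a commutative nilradical is due to Suga, Gyoja and Wachi (see \cite{Kam}), and Marastoni \cite{Mar02} proved a microlocal version. Kamita \cite{Kam} described $b$-functions for general parabolic subgroups through universal generalized Verma modules, and determined them when the nilradical is commutative. We know of no earlier formula, or proof of the conjecture, for arbitrary parabolic subgroups.

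We now state the results. Put
\[
d_I(\eta)=\prod_{\alpha\in\Delta_I^+}\frac{\langle\eta+\rho,\check\alpha\rangle}{\langle\rho,\check\alpha\rangle},\qquad
\Delta_w=\{\beta\in\Delta^+\mid w^{-1}\beta<0\},
\]
and define
\begin{equation}\label{defmw}
m_w(\lambda)=\sum_{\substack{\beta\in\Delta_w\\ \langle\lambda-\rho,\check\beta\rangle\in\bZ_{>0}}} d_I\big(\langle\lambda-\rho,\check\beta\rangle\,\beta\big).
\end{equation}
The terms are integers of either sign. Choose a factorization $w=v_1\cdots v_r$, with subsets $I_{i-1},I_i\subset K_i$, as in Proposition \ref{BH}. Put $\lambda_0=\lambda$ and $\lambda_i=v_i^{-1}*\lambda_{i-1}$. For $I\subset K$ let $M^K_I(\nu)$ be the $\fl_K$-module induced from the character $\nu$ of $\fl_K\cap\fp_I$, and let $M_I(\nu)=M^\Pi_I(\nu)$.

\begin{thm}[Theorem \ref{thmisom}]\label{main1}
Let $wJ=I$ and let $\lambda\in\fa_I^*$ be arbitrary. Then $m_w(\lambda)\geq0$, and the following conditions are equivalent.
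\begin{enumerate}
\item $I^w_+$ is an isomorphism.
\item There is some isomorphism $\bR\Gamma\cong\bR\Gamma\circ R^w_+$ of functors to $D^b(\cU(\fg)\modu)$.
\item The modules $M^{K_i}_{I_{i-1}}(\lambda_{i-1}-2\rho_{\fn_{I_{i-1}}})$, $1\le i\le r$, are irreducible.
\item $m_w(\lambda)=0$.
\end{enumerate}
\end{thm}

It follows that the irreducibility hypothesis of \cite[Theorem 2]{Yah}, with regularity omitted, is necessary and sufficient for the proper transform $R^w_!$ to commute with $\bR\Gamma$ (Corollary \ref{corshriek}). For $R^w_+$ that hypothesis has to be replaced by its mirror image (3); see Remark \ref{remsign}. Theorem \ref{main1} accounts for all transforms $p_{1+}(\cL\otimes p_2^*(-))$ along a $G$-orbit which are equivalences and commute with $\bR\Gamma$ (Proposition \ref{propall}).

\begin{thm}[Theorem \ref{thmexact}]\label{main2}
For every $\lambda\in\fa_I^*$, the functor $\Gamma$ is exact on $\cD^\lambda_{G/P_I}\modu$ if and only if $M_I(\lambda-2\rho_{\fn_I})$ is irreducible. This holds if and only if $m_w(\lambda)=0$ for $w=w_0^Iw_0^\Pi$.
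\end{thm}

For the last result let $G$ be semisimple and simply connected. Let $f_\alpha\in\bC[G]$, $\alpha\notin I$, be the semi-invariants attached to the fundamental weights $\varpi_\alpha$. Write $f^s=\prod f_\alpha^{s_\alpha}$ for $s=\sum s_\alpha\varpi_\alpha\in\fa_I^*$. For an irreducible hypersurface $\Upsilon\subset\fa_I^*$ put
\begin{equation}\label{defm}
m(\Upsilon)=\sum_{(\beta,k)}d_I(-k\beta).
\end{equation}
The sum is over the pairs $\beta\in\Delta^+\setminus\Delta_I$, $k\in\bZ_{>0}$ such that $\langle s+\rho,\check\beta\rangle=k$ on $\Upsilon$. It is finite, and it is empty unless $\Upsilon$ is an affine hyperplane.

\begin{thm}[Theorem \ref{thmb} and Corollary \ref{corGyoja}]\label{main3}
Let $\mu\in\sum_{\alpha\notin I}\bZ_{\geq0}\varpi_\alpha$. The ideal of polynomials $b(s)$ such that $b(s)f^s\in\Gamma(\cD_G)[s]f^{s+\mu}$ is principal. It is generated by
\[
b_\mu(s)=\prod_\Upsilon \ell_\Upsilon(s)^{\,m(\Upsilon+\mu)-m(\Upsilon)},
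\]
where $\Upsilon=\{\ell_\Upsilon=0\}$ runs over the affine hyperplanes. The module $M_I(\nu)$ is irreducible if and only if $b_\mu(\nu-\mu)\ne0$ for all such $\mu$.
\end{thm}

When $P_I$ is maximal, this computes the Bernstein--Sato polynomial $b(s)$ of the Schubert divisor in $G/P_I$. It also shows that $M_I(a\varpi_\alpha)$ is irreducible exactly when $b(a-j)\neq0$ for all integers $j\ge1$, which is the conjecture of \cite[\S0.2]{Gyo}. We do not consider modules induced from representations of dimension greater than one.

Several ideas in the proofs have earlier sources. Testing an equivariant kernel on one fiber is used in \cite{Mar13,Yah}, and the reduction to Levi subgroups is used in \cite{Yah}. The modules $N_w$ below are parabolic versions of twisted Verma modules, and chains of maps between them are used as in \cite{AL}. Bai and Xiao \cite{BX} detect reducibility of a scalar generalized Verma module by a drop in Gelfand--Kirillov dimension. The passage from homomorphisms of universal Verma modules to functional equations is Kashiwara's \cite{Kas85}; see also \cite{Kam}. The step which gives exact answers is Proposition \ref{key}, where we extract the length of the Jantzen filtration from the asymptotics of Jantzen's determinant.

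The paper is arranged as follows. Section \ref{prelim} collects the known results that we use. Section \ref{sectfam} proves Proposition \ref{key}. Section \ref{sectradon} studies the Radon transform of a module supported at a point. Theorems \ref{main1} and \ref{main2} are proved in section \ref{sectglobal}, and Theorem \ref{main3} in section \ref{sectb}.

\section{Preliminary}\label{prelim}

\subsection{Notation}

Fix a maximal torus and a Borel subgroup $H\subset B\subset G$. The roots of $B$ form $\Delta^+$, and $\rho$ is half their sum. For $I\subset\Pi$ write $P_I=L_IU_I\supset B$, and write $\bar P_I=L_I\bar U_I$ for the opposite subgroup. The Lie algebras of $P_I,L_I,U_I,\bar U_I$ are $\fp_I,\fl_I,\fn_I,\bar\fn_I$. Let $\Delta_I$ be the root system of $L_I$, let $w_0^I$ be the longest element of its Weyl group $W_I$, and let $2\rho_{\fn_I}$ be the sum of the roots of $\fn_I$. We put
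\[
\fa_I^*=\{\lambda\in\fh^*\mid\langle\lambda,\check\alpha\rangle=0\text{ for all }\alpha\in I\},\qquad n=\dim G/P_I .
\]
Modules over a TDO are quasi-coherent left modules. On a partial flag variety, $\bR\Gamma$ takes values in $D^b(\cU(\fg)\modu)$.

\subsection{Direct images of twisted D-modules}

We refer to \cite{Kas89} and \cite[\S2.2]{Yah} for the formalism of TDO's. Let $f:Z\to Z'$ be a morphism of smooth varieties with relative canonical sheaf $\omega_f$. Let $\cA$ be a TDO on $Z'$, and let $\cN$ be a module over its pullback $f^\#\cA$. We write $f^*$ for the unshifted inverse image. The direct image $f_+$ is defined by the transfer bimodule $f^{-1}\cA\otimes_{f^{-1}\cO_{Z'}}\omega_f$. The unit of $\cA$ therefore gives a morphism
\[
\kappa_f:\bR f_*(\omega_f\otimes\cN)\to f_+\cN .
\]
We use the same symbol for the map on global sections. It has three standard properties.

\begin{enumerate}
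\item[(K1)] It is compatible with composition: $\kappa_{gf}=\kappa_g\circ\bR g_*(\omega_g\otimes\kappa_f)$. Indeed the isomorphism of transfer bimodules sends $1\otimes1$ to $1$.
\item[(K2)] Let $f$ be a locally closed immersion with $Z$ affine. Then $f_+\cN$ is concentrated in degree $0$. Its filtration by the order of normal derivatives has graded pieces $f_*(\Sym^k N_{Z/Z'}\otimes\omega_f\otimes\cN)$, and $\kappa_f$ is the inclusion of the piece $k=0$. Base change along a smooth morphism respects this inclusion.
\item[(K3)] Let $f$ be smooth, with relative tangent sheaf $\Theta_f$. Then $f_+\cN$ is $\bR f_*$ of the relative de Rham complex, whose term in degree $-k$ is $\bigwedge^k\Theta_f\otimes\omega_f\otimes\cN$. The morphism $\kappa_f$ comes from the inclusion of the term of degree $0$.
\end{enumerate}

\subsection{Partial flag varieties and intertwining functors}

For a character $\lambda$ of $P_I$, the TDO $\cD^\lambda_{G/P_I}$ acts on the equivariant invertible sheaf $\cL^\lambda$ with fiber $\bC_\lambda$ at $x=eP_I$. For any $\lambda\in\fa_I^*$ let
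\[
\delta=\cD^\lambda_{G/P_I}\otimes_{\cO}\bC_x
\]
be the irreducible module supported at $x$. Then $\Gamma(\delta)\cong M_I(\lambda-2\rho_{\fn_I})$, with highest weight vector $\be=1\otimes1$ \cite[Proposition 4]{Soe}.

Let $\bO_w$ be the $G$-orbit of $(wP_J,eP_I)$, with projections $p_1$ to $G/P_J$ and $p_2$ to $G/P_I$. If $wJ=I$, both projections are affine space fibrations, and one defines
\[
R^w_+\cM=p_{1+}(\det\Theta_{p_1}\otimes p_2^*\cM).
\]
On holonomic complexes $R^w_!$ is defined in the same way with $p_{1!}$. The morphism $I^w_+$ of \cite[\S4.2]{Yah} is the $\fg$-linear composite
\[
\bR\Gamma(G/P_I,\cM)\xrightarrow{\ p_2^*\ }\bR\Gamma(\bO_w,p_2^*\cM)\xrightarrow{\ \kappa_{p_1}\ }\bR\Gamma(G/P_J,R^w_+\cM).
\]
By (K3), for a module $\cM$ we have
\begin{equation}\label{spencer}
\bR\Gamma(R^w_+\cM)=\bR\Gamma(\bO_w,\Sp(\cM)),\qquad \Sp^{-k}(\cM)={\textstyle\bigwedge^k}\Theta_{p_1}\otimes p_2^*\cM .
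\end{equation}

\begin{prop}[{\cite[Proposition 2.3]{BH}}]\label{BH}
Let $wJ=I$. There are subsets $I=I_0,I_1,\dots,I_r=J$ and $K_i\supset I_{i-1}\cup I_i$ of $\Pi$, with $|K_i|=|I|+1$, such that the elements $v_i=w_0^{K_i}w_0^{I_i}=w_0^{I_{i-1}}w_0^{K_i}$ satisfy
\[
v_iI_i=I_{i-1},\qquad w=v_1\cdots v_r,\qquad \ell(w)=\textstyle\sum_i\ell(v_i).
\]
\end{prop}

\begin{prop}[{\cite[\S3]{Yah}}]\label{Yahiro}
Let $wJ=I$.
\begin{enumerate}
\item $R^w_+$ and $R^{w^{-1}}_!$ are mutually inverse equivalences of holonomic derived categories.
\item Let $w=uw'$ with $uI'=I$, $w'J=I'$ and $\ell(w)=\ell(u)+\ell(w')$. Then $\bO_w\cong\bO_{w'}\times_{G/P_{I'}}\bO_u$ and $R^w_+\cong R^{w'}_+\circ R^u_+$.
\end{enumerate}
\end{prop}

\subsection{Generalized Verma modules}

For a weight $\xi$ which is integral on $\Delta_I$, put
\[
\chi(\xi)=\sum_{y\in W_I}(-1)^{\ell(y)}\ch M_\emptyset\big(y(\xi+\rho)-\rho\big).
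\]
We write $\chi(\xi)_\zeta$ for the coefficient of $e^\zeta$.

\begin{prop}[{\cite[Satz 2]{Jan}; see also \cite[Theorem 1]{OY}}]\label{Jantzen}
As a polynomial in $s\in\fa_I^*$, the determinant of the contravariant form on the weight space $M_I(s)_{s-\eta}$, in a PBW basis, is a nonzero constant times
\[
\prod_{\beta\in\Delta^+\setminus\Delta_I}\ \prod_{k\geq1}\big(\langle s+\rho,\check\beta\rangle-k\big)^{\chi(s-k\beta)_{s-\eta}} .
\]
\end{prop}

Let $z\in\fh\cap[\fg,\fg]$ satisfy $\alpha(z)=0$ for $\alpha\in I$ and $\alpha(z)=1$ for $\alpha\in\Pi\setminus I$. Having fixed a base weight $s$, we give a vector of weight $s+\eta$, with $\eta$ integral, the degree $-\eta(z)\in\bQ$. The function $h(d)=\dim\cU(\bar\fn_I)_{\leq d}$ is asymptotic to a positive multiple of $d^n$.

\begin{defi}
Let $Q$ be a graded module over a field or a discrete valuation ring, such that every $Q_{\le d}$ has finite length. Its \emph{density} is $\lim_{d\to\infty}\operatorname{length}(Q_{\le d})/h(d)$, if the limit exists. The density of a formal character is defined in the same way.
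\end{defi}

Density does not change under a shift of degrees. Density zero is inherited by graded subquotients and by tensor products with finite dimensional graded vector spaces.

\begin{lem}\label{density}
\begin{enumerate}
\item Over any field containing $\bC$, a nonzero submodule of $M_I(\nu)$ has density $1$, and the quotient by it has density $0$.
\item For integral $\eta$, the character $\chi(s+\eta)$ has density $d_I(\eta)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The module $M_I(\nu)$ is free of rank one over the domain $\cU(\bar\fn_I)$. Hence any nonzero weight vector generates a shifted copy of $\cU(\bar\fn_I)$.

(2) Suppose $\eta$ is dominant for $\Delta_I$. By Weyl's formulas, $\chi(s+\eta)$ is the character of $\cU(\bar\fn_I)\otimes V$ for an $\fl_I$-module $V$ of dimension $d_I(\eta)$. The general case follows, since both $\chi$ and $d_I$ are alternating for the $\rho$-shifted action of $W_I$.
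\end{proof}

\section{Families of generalized Verma modules}\label{sectfam}

In this section, except in Corollary \ref{rankone}, $G$ is semisimple and simply connected. Let $\Omega=\bar U_IL_IU_I$, an open subset of $G$. For $\alpha\notin I$ let $f_\alpha\in\bC[G]$ be the highest weight matrix coefficient of the fundamental representation, so that $f_\alpha(\bar ulu)=\varpi_\alpha(l)$ on $\Omega$. Let $S=\bC[\fa_I^*]=\bC[s_\alpha:\alpha\notin I]$ and
\[
E=S\otimes\bC[\Omega]f^s .
\]
This is a module over $S\otimes\Gamma(\cD_G)$. We let $\fg$ act by the derivative of right translation. Then $f^s$ spans the character $s$ of $\fp_I$.

Regard $\bC[U_I]$ as the algebra of left $\bar P_I$-invariant functions on $\Omega$, and put
\[
N(s)=S\otimes\bC[U_I]f^s,\qquad M(s)=(S\otimes\cU(\fg))f^s .
\]
For $\xi\in\fg$ the function $(\xi f_\alpha)/f_\alpha$ is left $\bar P_I$-invariant. So $N(s)$ is a $\fg$-submodule of $E$, and $M(s)\subset N(s)$.

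The module $M(s)$ is the image of the universal generalized Verma module $S\otimes\cU(\bar\fn_I)$. Consider the pairing $(y,\phi f^s)\mapsto(y\phi)(e)$ between $\cU(\fn_I)$ and $N(s)$. It is perfect on weight spaces and independent of $s$. The functional $y\mapsto(yf^s)(e)$ on $\cU(\fg)$ takes the value $1$ at $1$ and vanishes on $\bar\fn_I\cU(\fg)$. Therefore this pairing pulls back to the contravariant form. It follows that the determinants of $S\otimes\cU(\bar\fn_I)\to N(s)$ on weight spaces are those of Proposition \ref{Jantzen}. In particular $M(s)\cong S\otimes\cU(\bar\fn_I)$, and $N(s)/M(s)$ is a torsion $S$-module.

\begin{prop}\label{key}
Let $\Upsilon\subset\fa_I^*$ be an irreducible hypersurface and let $m=m(\Upsilon)$. Let $A$ be the local ring of $S$ at $\Upsilon$, with uniformizer $t$. Put $M=A\otimes_SM(s)$ and $N=A\otimes_SN(s)$. Then:
\begin{enumerate}
\item $m\geq0$, and $m=0$ if and only if $M=N$;
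\item $t^mN\subset M$, and $M/t^mN$ has density $0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $i\geq0$ let $\bar M^i$ be the image of $M\cap t^iN$ in $\bar M=M/tM$. These form a decreasing chain of submodules of a scalar generalized Verma module over the field $A/tA$. This chain is the Jantzen filtration.

In each weight space choose a basis $(\phi_j)$ of $N$ such that $(t^{a_j}\phi_j)$ is a basis of $M$. The corresponding weight space of $\bar M^i$ has dimension $\#\{j\mid a_j\geq i\}$, and $\sum_ja_j$ is the order of the determinant along $\Upsilon$. Proposition \ref{Jantzen} thus gives
\[
\sum_{i\geq1}\ch\bar M^i=\sum_{(\beta,k)}\chi(s-k\beta),
\]
with $(\beta,k)$ as in \eqref{defm}. By Lemma \ref{density}, the right side has density $m$, and each nonzero term on the left has density $1$. So the number of nonzero terms on the left is finite, and it equals $m$. This proves (1).

It also shows that $\bar M^{m+1}=0$ and that $\bar M^m$ has density $1$. The first fact says that all $a_j\le m$, so $t^mN\subset M$. The second says that the number of $\phi_j$ of degree at most $d$ with $a_j<m$ is $o(h(d))$. Each of these contributes at most $m$ to the length of $M/t^mN$, and the others contribute nothing.
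\end{proof}

\begin{cor}\label{rankone}
Let $G$ be reductive, let $I\subset K\subset\Pi$ with $|K|=|I|+1$, and let $v=w_0^Iw_0^K$. For every $\lambda\in\fa_I^*$ we have $m_v(\lambda)\geq0$. Equality holds if and only if $M^K_I(\lambda-2\rho_{\fn_I})$ is irreducible.
\end{cor}

\begin{proof}
Put $\nu=\lambda-2\rho_{\fn_I}$. Apply Proposition \ref{key} to the simply connected group with Lie algebra $[\fl_K,\fl_K]$. Its parameter space is a line, and we take for $\Upsilon$ the point defined by $\nu$. Then $m(\Upsilon)\geq0$, with equality exactly when the contravariant form on $M^K_I(\nu)$ is nondegenerate, that is, when this module is irreducible.

Now $\Delta_v=\Delta_K^+\setminus\Delta_I$ is stable under $W_I$. Moreover $\nu+\rho=w_0^I(\lambda-\rho)$ and $d_I(-w_0^I\eta)=d_I(\eta)$. The substitution $\beta\mapsto w_0^I\beta$ therefore turns \eqref{defm} into \eqref{defmw}, and $m(\Upsilon)=m_v(\lambda)$.
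\end{proof}

\section{Radon transforms of delta modules}\label{sectradon}

Fix $w$ with $wJ=I$, and fix $\lambda\in\fa_I^*$. Write $X=G/P_I$, $Y=G/P_J$, $\cD=\cD^\lambda_X$ and $\nu=\lambda-2\rho_{\fn_I}$. We first show that $I^w_+$ can be tested on the single module $\delta$. No localization theorem is used, so $\lambda$ need not be regular.

\begin{lem}\label{test}
If $I^w_+(\delta)$ is an isomorphism, then $I^w_+$ is an isomorphism of functors.
\end{lem}

\begin{proof}
For a $\cD$-module $\cM$ let $\cK(\cM)$ be the cone of $\cM\to p_{2*}\Sp(\cM)$. Since $p_2$ is affine, \eqref{spencer} shows that $\bR\Gamma(X,\cK(\cM))$ is the cone of $I^w_+(\cM)$.

By the projection formula, each term of $\cK(\cM)$ has the form $\cE\otimes_{\cO_X}\cM$. Here $\cE$ is a flat equivariant quasi-coherent sheaf which does not depend on $\cM$. The differentials commute with locally defined homomorphisms of $\cD$-modules. Hence $\cK=\cK(\cD)$ is a bounded complex of flat right $\cD$-modules, and $\cK(\cM)=\cK\otimes_\cD\cM$.

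For its right $\cO_X$-module structure, $\cK$ is a complex of $G$-equivariant quasi-coherent sheaves. Its fiber at $x$ is $\cK\otimes_{\cO_X}\bC_x=\cK(\delta)$, which is acyclic by assumption. Taking the fiber is an equivalence from equivariant quasi-coherent sheaves on $X$ to rational $P_I$-modules. So $\cK$ is acyclic. A bounded acyclic complex of flat modules stays acyclic after tensoring, and so $\cK(\cM)$ is acyclic for every module $\cM$. The statement for bounded complexes follows by truncation.
\end{proof}

\begin{lem}\label{immersion}
Let $i:Z\to X$ be an immersion of a smooth affine variety and let $\cE$ be an $i^\#\cD$-module. Let $q:\tilde Z=p_2^{-1}(Z)\to Z$ be the projection, and assume that $p_1$ restricts to an immersion $\tilde\imath:\tilde Z\to Y$. Put $\tilde\cE=\det\Theta_{p_1}|_{\tilde Z}\otimes q^*\cE$. Then
\[
R^w_+i_+\cE\cong\tilde\imath_+\tilde\cE,\qquad \omega_{\tilde\imath}\otimes\tilde\cE\cong q^*(\omega_i\otimes\cE),
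\]
and $I^w_+(i_+\cE)\circ\kappa_i=\kappa_{\tilde\imath}\circ q^*$ on $\Gamma(Z,\omega_i\otimes\cE)$.
\end{lem}

\begin{proof}
Let $k:\tilde Z\to\bO_w$ be the inclusion, so that $\tilde\imath=p_1k$. Base change gives $p_2^*i_+\cE\cong k_+q^*\cE$, and hence the first isomorphism. The second follows from $\omega_{\tilde\imath}=\omega_k\otimes k^*\omega_{p_1}$ and $\omega_k=q^*\omega_i$. Finally (K2) and (K1) give
$\kappa_{p_1}p_2^*\kappa_i=\kappa_{p_1}\kappa_kq^*=\kappa_{\tilde\imath}q^*$.
\end{proof}

Put $U_w=U_I\cap w\bar U_Jw^{-1}$ and $\bar U_w=\bar U_I\cap w\bar U_Jw^{-1}$, with Lie algebras $\fu_w$ and $\bar\fu_w$. The roots of $\fu_w$ form $\Delta_w$. The roots of $\bar\fu_w$ are the negatives of the remaining roots of $\fn_I$. The map $p_1$ identifies $p_2^{-1}(x)$ with the cell $C_w=U_wwP_J/P_J\cong U_w$. This cell is closed in the affine open set $V_w=w\bar U_JP_J/P_J$, and the action map $\bar U_w\times C_w\to V_w$ is an isomorphism. We set
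\[
\cN_w=R^w_+\delta,\qquad N_w=\bR\Gamma(\cN_w),\qquad \be_w=I^w_+(\delta)(\be).
\]

\begin{lem}\label{structure}
\begin{enumerate}
\item $\cN_w$ and $N_w$ are concentrated in degree $0$, and $\cN_w$ is generated by $N_w$ over $\cO_Y$.
\item $T_w=\bC[V_w]\be_w$ is free of rank one over $\bC[C_w]$, and the action map $\cU(\bar\fu_w)\otimes T_w\to N_w$ is bijective.
\item $N_w$ is a weight module and $\ch N_w=\ch M_I(\nu)$.
\item If $w=uw'$ as in Proposition \ref{Yahiro}(2), then $I^{w'}_+(\cN_u):N_u\to N_w$ does not kill $\be_u$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{immersion} to $Z=\{x\}$. It shows that $\cN_w$ is the direct image of an invertible sheaf on $C_w$, and that $\be_w$ is the image under $\kappa$ of a nowhere vanishing section. In particular $\cN_w$ is the sheaf direct image of a quasi-coherent sheaf on the affine set $V_w$. This gives (1), because $\bC[V']\otimes\bC[V_w]\to\bC[V'\cap V_w]$ is surjective for every affine open $V'\subset Y$.

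The space $T_w$ consists of the sections of the lowest step of the filtration in (K2). A basis of $\bar\fu_w$ trivializes the normal bundle of $C_w$. So the map in (2) is bijective on associated graded spaces, which proves (2).

Since $I^w_+$ is $\fg$-linear, $\fp_I$ acts on $\be_w$ by the character $\nu$. The algebra $\bC[C_w]$ is a polynomial ring on generators of weights $-\beta$, $\beta\in\Delta_w$. Hence (2) gives
\[
\ch N_w=e^\nu\prod_{\beta\in\Delta^+\setminus\Delta_I}(1-e^{-\beta})^{-1},
\]
which is (3).

For (4), apply Lemma \ref{immersion} to $w'$ and $Z=C_u$. By Proposition \ref{Yahiro}(2), $\tilde Z$ is the fiber of $\bO_w$ over $x$, so it maps isomorphically onto $C_w$. The vector $\be_u$ is nonzero and lies in the image of $\kappa_i$, and both $q^*$ and $\kappa_{\tilde\imath}$ are injective.
\end{proof}

\begin{lem}\label{levi}
Let $I\subset K\subset\Pi$ and $w=w_0^Iw_0^K$. Then $I^w_+$ is an isomorphism if and only if $M^K_I(\nu)$ is irreducible.
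\end{lem}

\begin{proof}
Here $\bar\fu_w=\bar\fn_K$ and $\fu_w=\fn_I\cap\fl_K$. By Lemma \ref{structure}(2), $T_w$ is the sum of the weight spaces of $N_w$ with weights in $\nu+\bZ\Delta_K$. So it is an $\fl_K$-module, and it has the same character as $M^K_I(\nu)$. Under the identifications
\[
M_I(\nu)=\cU(\bar\fn_K)\otimes M_I^K(\nu),\qquad N_w=\cU(\bar\fn_K)\otimes T_w,
\]
we have $I^w_+(\delta)=1\otimes\sigma$, where $\sigma:M^K_I(\nu)\to T_w$ is the $\fl_K$-linear map with $\sigma(\be)=\be_w$.

The algebra $\fu_w$ acts on $T_w\cong\bC[U_w]$ by the regular representation. This action is locally nilpotent and its invariants are $\bC\be_w$. So every nonzero $\fl_K$-submodule of $T_w$ contains $\be_w$, and the image of $\sigma$ is irreducible. Comparing characters, we see that $\sigma$ is bijective exactly when $M^K_I(\nu)$ is irreducible. Lemma \ref{test} finishes the proof.
\end{proof}

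\section{Intertwining functors and global sections}\label{sectglobal}

\subsection{The criterion}

We keep the notation of section \ref{sectradon}. Fix $v_i,I_i,K_i$ as in Proposition \ref{BH}, and put $\lambda_0=\lambda$ and $\lambda_i=v_i^{-1}*\lambda_{i-1}$.

\begin{thm}\label{thmisom}
We have $m_w(\lambda)\geq0$, and the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $I^w_+$ is an isomorphism of functors on $D^b(\cD^\lambda_{G/P_I}\modu)$.
\item[(b)] The $\fg$-modules $\Gamma(R^w_+\delta)$ and $\Gamma(\delta)$ are isomorphic.
\item[(c)] The modules $M^{K_i}_{I_{i-1}}(\lambda_{i-1}-2\rho_{\fn_{I_{i-1}}})$, $1\le i\le r$, are irreducible.
\item[(d)] $m_w(\lambda)=0$.
\item[(e)] The section $\be_w$ generates $R^w_+\delta$ over $\cD^{w^{-1}*\lambda}_{G/P_J}$.
\end{enumerate}
\end{thm}

Condition (2) of Theorem \ref{main1} follows from (a) and implies (b). So this theorem contains Theorem \ref{main1}.

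\begin{proof}
(a)$\Leftrightarrow$(b). Clearly (a) implies (b). If (b) holds, we may view $I^w_+(\delta)$ as an endomorphism of $M_I(\nu)$. It is a scalar, and it is nonzero because $\be_w\neq0$. Lemma \ref{test} gives (a).

(c)$\Rightarrow$(b). By Lemma \ref{levi}, each $I^{v_i}_+$ is an isomorphism for the twist $\lambda_{i-1}$. Now use $R^w_+\cong R^{v_r}_+\circ\cdots\circ R^{v_1}_+$.

(a)$\Rightarrow$(c). We use induction on $r$, the case $r=0$ being trivial. Put $u=v_1$ and $w'=v_2\cdots v_r$. By Lemma \ref{structure}(4), the composite
\[
M_I(\nu)\xrightarrow{\ I^u_+(\delta)\ }N_u\xrightarrow{\ I^{w'}_+(\cN_u)\ }N_w\cong M_I(\nu)
\]
is nonzero, and so it is bijective. Hence $I^u_+(\delta)$ is injective. By Lemma \ref{structure}(3) it is bijective. Lemma \ref{test} shows that $I^u_+$ is an isomorphism of functors, and Lemma \ref{levi} gives (c) for $i=1$.

Let $\delta_1$ be the delta module on $G/P_{I_1}$ with twist $\lambda_1$. By Proposition \ref{Yahiro}(1), $\delta_1\cong R^u_+\cM$ for some holonomic complex $\cM$. Using the isomorphisms $I^w_+$ and $I^u_+$ we obtain
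\[
\bR\Gamma(R^{w'}_+\delta_1)\cong\bR\Gamma(R^w_+\cM)\cong\bR\Gamma(\cM)\cong\bR\Gamma(R^u_+\cM)\cong\bR\Gamma(\delta_1).
\]
Thus the pair $(w',\lambda_1)$ satisfies (b), and hence (a). The induction hypothesis gives (c) for $i\geq2$.

(c)$\Leftrightarrow$(d). Put $u_i=v_1\cdots v_{i-1}$. Since lengths add, $\Delta_w$ is the disjoint union of the sets $u_i\Delta_{v_i}$. We have $\lambda-\rho=u_i(\lambda_{i-1}-\rho)$. We also have $d_I(u_i\eta)=d_{I_{i-1}}(\eta)$, because $u_iI_{i-1}=I$. Therefore
\[
m_w(\lambda)=\sum_{i=1}^rm_{v_i}(\lambda_{i-1}).
\]
By Corollary \ref{rankone}, the $i$-th term is nonnegative, and it vanishes exactly when the $i$-th module in (c) is irreducible. This also proves $m_w(\lambda)\geq0$.

(a)$\Leftrightarrow$(e). If (a) holds, then $N_w=\cU(\fg)\be_w$, and (e) follows from Lemma \ref{structure}(1).

Conversely assume (e). Let $\mathfrak{i}\subset\cU(\fg)$ be the left ideal annihilating $\be_w$. Filter $\cN_w$ by applying the order filtration of the TDO to $\be_w$. Then $\gr\cN_w$ is a cyclic $\Sym\Theta_Y$-module annihilated by $\gr\mathfrak{i}$. The moment map $T^*Y\to\fg^*$ is proper, so $\Gamma(\gr\cN_w)$ is finitely generated over $\Sym(\fg)/\gr\mathfrak{i}$. The same holds for its submodule $\gr N_w$. Hence the Gelfand--Kirillov dimension of $N_w$ is at most that of $\cU(\fg)\be_w$.

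By Lemma \ref{structure}(3), $N_w$ has the same composition factors as $M_I(\nu)$, so its Gelfand--Kirillov dimension is $n$. A proper quotient of $M_I(\nu)\cong\cU(\bar\fn_I)$ has smaller dimension. Thus $I^w_+(\delta)$ is injective, and so it is bijective. Lemma \ref{test} gives (a).
\end{proof}

\begin{cor}\label{corshriek}
For any $\lambda\in\fa_I^*$ the following conditions are equivalent.
\begin{enumerate}
\item $\bR\Gamma\circ R^w_!\cong\bR\Gamma$ on holonomic complexes of $\cD^\lambda_{G/P_I}$-modules.
\item The modules $M^{K_i}_{I_i}(v_i^{-1}\lambda_{i-1})$, $1\le i\le r$, are irreducible.
\item $m_{w^{-1}}(w^{-1}*\lambda)=0$.
\end{enumerate}
When they hold, the morphism $\bR\Gamma\circ R^w_!\to\bR\Gamma$ induced by $I^{w^{-1}}_+$ is an isomorphism.
\end{cor}

\begin{proof}
The functor $R^w_!$ is inverse to $R^{w^{-1}}_+$. Apply Theorem \ref{thmisom} to $w^{-1}=v_r^{-1}\cdots v_1^{-1}$ and the twist $w^{-1}*\lambda$. The modules in (c) are then $M^{K_i}_{I_i}(\lambda_i-2\rho_{\fn_{I_i}})$. Since $\rho-v_i^{-1}\rho=2\rho_{\fn_{I_i}}-2\rho_{\fn_{K_i}}$, we have
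\[
\lambda_i-2\rho_{\fn_{I_i}}=v_i^{-1}\lambda_{i-1}-2\rho_{\fn_{K_i}}.
\]
The last term is a character of $\fl_{K_i}$ and does not affect irreducibility.
\end{proof}

\begin{rem}\label{remsign}
In the arXiv version of \cite[Theorem 2]{Yah}, regularity and condition (2) above are given as the hypotheses for both $R^w_+$ and $R^w_!$. For $R^w_+$ the direction must be reversed. Take $G=SL_2$, $w\neq1$ and $\lambda=2\rho$, so that $\cL^\lambda=\cO(-2)$. This twist is regular, and the Verma module of highest weight $w^{-1}\lambda=-2\rho$ is irreducible. However $R^w_+\cO(-2)=\cO[1]$, so the two complexes of global sections are $\bC[-1]$ and $\bC[1]$.
\end{rem}

We next show that other orbits and other invertible kernels give no further equivalences commuting with $\bR\Gamma$. For the untwisted form of the first assertion compare \cite[Theorem B.1.6]{DL}.

\begin{prop}\label{propall}
Let $I,J\subset\Pi$ and let $\bO\subset G/P_J\times G/P_I$ be any $G$-orbit. Let $\cL$ be an equivariant invertible sheaf on $\bO$ which twists the equivariant TDO $p_2^\#\cD^\lambda_{G/P_I}$ into $p_1^\#\cD^{\lambda'}_{G/P_J}$. Suppose that $R=p_{1+}(\cL\otimes p_2^*(-))$ is an equivalence of holonomic derived categories. Then $\bO=\bO_w$ for some $w$ with $wJ=I$. Moreover $\bR\Gamma\circ R\cong\bR\Gamma$ if and only if $\cL\cong\det\Theta_{p_1}$ and $m_w(\lambda)=0$.
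\end{prop}

\begin{proof}
Write $\bO=\bO_w$ and $F=p_2^{-1}(x)$. By base change, $R\delta$ is the direct image of an invertible sheaf under the immersion $F\to G/P_J$. Direct image under an immersion is fully faithful. So
\[
H^*(F,\bC)=\Ext^*(R\delta,R\delta)=\Ext^*(\delta,\delta)=\bC .
\]
Now $F$ is an affine space bundle over the flag variety $L_I/(L_I\cap wP_Jw^{-1})$. This flag variety must be a point, which means $\Delta_I\subset w\Delta_J$. The inverse of $R$ is its left adjoint, which is a shift of $p_{2!}(\cL^{-1}\otimes p_1^*(-))$. The same argument for this functor gives $w\Delta_J\subset\Delta_I$. After multiplying $w$ on the left by an element of $W_I$, we have $wJ=I$.

Then $\cL=\det\Theta_{p_1}\otimes p_1^*\cL^{w^{-1}\mu}$ for a character $\mu$ of $L_I$, and $R=\cL^{w^{-1}\mu}\otimes R^w_+$. On $V_w$ the sheaf $\cL^{w^{-1}\mu}$ has a nowhere vanishing section of weight $\mu$. Hence $\ch\Gamma(R\delta)=e^\mu\ch\Gamma(\delta)$. So compatibility with $\bR\Gamma$ forces $\mu=0$, and Theorem \ref{thmisom} applies.
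\end{proof}

\subsection{Exactness of the global section functor}

\begin{thm}\label{thmexact}
Let $\lambda\in\fa_I^*$ and $w=w_0^Iw_0^\Pi$. The following conditions are equivalent.
\begin{enumerate}
\item $\Gamma$ is exact on $\cD^\lambda_{G/P_I}\modu$.
\item $M_I(\lambda-2\rho_{\fn_I})$ is irreducible.
\item $m_w(\lambda)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{levi} with $K=\Pi$ and by Theorem \ref{thmisom}, both (2) and (3) say that $I^w_+$ is an isomorphism. Assume this, and let $\cM$ be a $\cD$-module. The orbit $\bO_w\cong G/L_I$ is affine. So \eqref{spencer} identifies $\bR\Gamma(\cM)$ with the complex $\Gamma(\bO_w,\Sp(\cM))$, which lies in nonpositive degrees. Hence $\cM$ has no higher cohomology, and (1) holds.

Assume (1) and put $M=\Gamma(\delta)$. Since $\delta$ is irreducible, each nonzero element of $M$ defines a surjection $\cD\to\delta$, and hence a surjection $\Gamma(\cD)\to M$. So $M$ is irreducible over $\Gamma(\cD)$.

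The map $\cU(\fg)\to\Gamma(\cD)$ need not be surjective, so one more step is required. Let $M'$ be an irreducible $\fg$-submodule of $M$. Let $V\subset\Gamma(\cD)$ be a finite dimensional subspace stable under the adjoint action of $\fg$. Its action on $M$ defines a $\fg$-linear map $M'\to V^*\otimes(M/M')$. By Lemma \ref{density}, the source has density $1$ and the target has density $0$. The map is therefore not injective, and so it is zero. Since $\Gamma(\cD)$ is the union of such subspaces $V$, it preserves $M'$. Hence $M'=M$.
\end{proof}

\section{$b$-functions of semi-invariants}\label{sectb}

We return to the notation of section \ref{sectfam}. Let $\Lambda=\sum_{\alpha\notin I}\bZ_{\geq0}\varpi_\alpha$. For $\mu\in\Lambda$ the \emph{Bernstein--Sato ideal} is
\[
B_\mu=\{b\in S\mid bf^s\in(S\otimes\Gamma(\cD_G))f^{s+\mu}\}.
\]

\begin{thm}\label{thmb}
The ideal $B_\mu$ is generated by one nonzero polynomial $b_\mu$, and
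\[
\ord_\Upsilon b_\mu=m(\Upsilon+\mu)-m(\Upsilon)
\]
for every irreducible hypersurface $\Upsilon\subset\fa_I^*$.
\end{thm}

\begin{proof}
Define $M(s+\mu)\subset N(s+\mu)\subset E$ by using $f^{s+\mu}$ in place of $f^s$. Multiplication $\bC[G]\otimes E\to E$ is $\fg$-linear. We grade $E$ by the action of $z$, with base weight $s$.

\smallskip
\noindent\emph{Step 1: an element of $B_\mu$.}
Let $V\subset\bC[G]$ be the finite dimensional span of the right translates of $f^\mu$. Its elements transform under $\bar P_I$ on the left as $f^\mu$ does. So $V\cdot N(s)\subset N(s+\mu)$.

Let $\phi_1,\dots,\phi_p$ be a basis of $V$ with $\phi_1=f^\mu$. Expand each $\phi_jf^s$ in the PBW basis of $M(s+\mu)$, with coefficients in the fraction field of $S$. Let $b_\mu$ be the least common denominator of these finitely many coefficients. Then $b_\mu\phi_jf^s\in M(s+\mu)$ for all $j$.

The translates of $f^\mu$ have no common zero on the affine variety $G$. Hence $\sum_jc_j\phi_j=1$ for some $c_j\in\bC[G]$. It follows that $b_\mu f^s\in\bC[G]\cdot M(s+\mu)$, that is, $b_\mu\in B_\mu$.

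\smallskip
For the remaining steps fix $\Upsilon$, with local ring $A$ and uniformizer $t$. Put $m=m(\Upsilon)$ and $m'=m(\Upsilon+\mu)$. Let $M,N,M',N',E_A$ be the localizations of $M(s)$, $N(s)$, $M(s+\mu)$, $N(s+\mu)$, $E$. Proposition \ref{key} applies to $M\subset N$ with the integer $m$. After translation by $\mu$, it applies to $M'\subset N'$ with the integer $m'$.

\smallskip
\noindent\emph{Step 2: $\ord_\Upsilon b_\mu\le m'-m$.}
The module $V\otimes M$ is generated by $V\otimes f^s$ over $A\otimes\cU(\fg)$. So $\phi\otimes y\mapsto b_\mu\phi y$ defines a $\fg$-linear map
\[
\psi:V\otimes M\to M'/tM'.
\]
This map is nonzero. If $t$ divides $b_\mu$, that follows from the minimality of the denominator. Otherwise $\psi(\phi_1\otimes f^s)\ne0$. By Lemma \ref{density}, the image of $\psi$ has density $1$.

Suppose that $\ord_\Upsilon b_\mu>m'-m$. Then
\[
b_\mu V\cdot t^mN\subset t^{m'+1}N'\subset tM'.
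\]
So $\psi$ factors through $V\otimes(M/t^mN)$, which has density $0$. This is a contradiction.

\smallskip
\noindent\emph{Step 3: $\ord_\Upsilon b\geq m'-m$ for every nonzero $b\in B_\mu$.}
Left invariant vector fields trivialize the tangent bundle of $G$, so $\Gamma(\cD_G)=\bC[G]\cdot\cU(\fg)$. Hence $bf^s\in V'\cdot M'$ for some finite dimensional subspace $V'\subset\bC[G]$ stable under right translation. Since $V'\cdot M'$ is a $\fg$-submodule of $E_A$, we get
\[
bt^mN\subset bM\subset V'\cdot M'.
\]
The image of $V'\cdot M'$ in $E_A/t^{m'}E_A$ is a quotient of $V'\otimes(M'/t^{m'}N')$. So it has density $0$.

Put $a=m+\ord_\Upsilon b$ and suppose $a<m'$. As an $A$-module, $N$ is a direct summand of $E_A$. So the image of $bt^mN$ in $E_A/t^{m'}E_A$ is $t^aN/t^{m'}N$, which has density $m'-a>0$. This is a contradiction.

\smallskip
Steps 2 and 3 give the formula for $\ord_\Upsilon b_\mu$. Since $S$ is factorial, Step 3 then shows that $b_\mu$ divides every element of $B_\mu$.
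\end{proof}

\begin{rem}
The ideal $B_\mu$ is also the local Bernstein--Sato ideal at any point of the unique closed $(\bar P_\emptyset\times B)$-orbit in $G$. Indeed, for $b\in S$, the set of points at which $bf^s\notin(S\otimes\cD_G)f^{s+\mu}$ is closed and stable under this group. So it is empty or it contains the closed orbit.
\end{rem}

\begin{cor}\label{corGyoja}
Let $\nu\in\fa_I^*$. The module $M_I(\nu)$ is irreducible if and only if $b_\mu(\nu-\mu)\neq0$ for all $\mu\in\Lambda$.

Suppose that $\Pi\setminus I=\{\alpha\}$, and write $m(a)=m(\{a\varpi_\alpha\})$. Then the Bernstein--Sato polynomial of $f_\alpha$ is
\[
b(s)=\prod_{a\in\bQ}(s-a)^{m(a+1)-m(a)} .
\]
For $a\in\bC$, the module $M_I(a\varpi_\alpha)$ is irreducible if and only if $b(a-j)\neq0$ for $j=1,2,\dots$.
\end{cor}

\begin{proof}
The module $M_I(\nu)$ is reducible exactly when one of the determinants in Proposition \ref{Jantzen} vanishes at $\nu$. By Proposition \ref{key}(1), this means that $m(\Upsilon)>0$ for some $\Upsilon$ containing $\nu$.

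By Theorem \ref{thmb}, the order of $b_\mu(s-\mu)$ along $\Upsilon$ is $m(\Upsilon)-m(\Upsilon-\mu)$, which is at most $m(\Upsilon)$. Let $\mu$ be a large multiple of $\sum_{\alpha\notin I}\varpi_\alpha$. If $\beta\in\Delta^+\setminus\Delta_I$ and $\langle s+\rho,\check\beta\rangle$ is constant on $\Upsilon$, then its value on $\Upsilon-\mu$ has negative real part. So $m(\Upsilon-\mu)=0$ for such $\mu$, and the order equals $m(\Upsilon)$. This proves the first assertion.

In the maximal case $b=b_{\varpi_\alpha}$, and Theorem \ref{thmb} gives the stated formula. It also shows that $b_{j\varpi_\alpha}(s-j)$ is a nonzero constant times $b(s-1)\cdots b(s-j)$. The last assertion follows.
\end{proof}

\begin{exa}
Let $G/P_I$ be the Grassmannian of $p$-planes in $\bC^{p+q}$, with $1\le p\le q$. Take the twist $\lambda=-k\varpi_\alpha$ of $\cO(k)$, $k\in\bC$, so that $\lambda-2\rho_{\fn_I}=-(k+p+q)\varpi_\alpha$. By Cayley's identity, $b(s)=(s+1)\cdots(s+p)$. So $\Gamma$ is exact if and only if $k\notin\bZ_{<-q}$. The same condition decides whether $R^w_+$, for the open orbit, commutes with $\bR\Gamma$. The singular twists are $k=-1,\dots,-(p+q-1)$. Both properties hold at the first $q$ of them and fail at the remaining $p-1$. Among the singular twists only $k=-1$ is antidominant.
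\end{exa}

\begin{exa}
Let $G$ be of type $G_2$ and let $I$ consist of the short simple root. The five roots $\beta$ of $\fn_I$ give the following table.
\[
\begin{array}{c|ccccc}
k=\langle a\varpi_\alpha+\rho,\check\beta\rangle & a+1 & a+2 & 2a+3 & 3a+4 & 3a+5\\ \hline
d_I(-k\beta) & 1+3k & 1-3k & 1 & 1+k & 1-k
\end{array}
\]
Summing over the columns with $k\in\bZ_{>0}$, we find that $m(a)=1$ for $a\in\{0,-\frac13,-\frac12,-\frac23\}+\bZ_{\geq0}$ and that $m(a)=0$ otherwise. For instance $m(-1)=-2+1+2-1=0$. Hence
\[
b(s)=(s+1)\big(s+\tfrac43\big)\big(s+\tfrac32\big)\big(s+\tfrac53\big).
\]
\end{exa}

\end{document}
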